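\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Guts}{\operatorname{Guts}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\spl}{\backslash\backslash}

\begin{document}

\title[Guts and the Volume of 3-Highly Twisted Links]{Guts and the Volume of 3-Highly Twisted Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The volume of a link is known to be comparable to the twist number $t$ of a prime, twist-reduced diagram when every twist region has at least seven crossings, although three crossings already make the link hyperbolic. By estimating the pared guts of a Murasugi sum of twisted bands, we show that three crossings also suffice for the volume, which is at least $V_8(t/3-1)$, where $V_8=3.66\ldots$. No assumption is made on the directions of twisting. Two crossings do not suffice.
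\end{abstract}

\maketitle

\section{Introduction}

Lackenby \cite{La} showed that the twist number $t$ of a prime alternating diagram determines the volume of a hyperbolic link up to a bounded factor. In an appendix to his paper, Agol and D.~Thurston proved that every diagram of a hyperbolic link $K$ satisfies
\begin{equation}\label{eq:upper}
\Vol(S^3-K)\le 10V_3(t-1).
\end{equation}
Here $V_3=1.01\ldots$ and $V_8=3.66\ldots$ denote the volumes of the regular ideal tetrahedron and octahedron. A general diagram gives no lower bound, and a standard substitute for alternation is to ask for long twist regions. We call a diagram \emph{$c$-highly twisted} if it is connected, prime and twist-reduced, has $t\ge2$ twist regions, and has at least $c$ crossings in each of them. The problem is then to find the least $c$ for which the volume grows linearly with $t$.

For $c=113$, Purcell \cite{Pu} obtained the lower bound $3.3515\,t$ by cone deformations.

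For $c=7$, Futer, Kalfagianni and Purcell \cite{FKP1} obtained the lower bound $0.70735\,(t-1)$. They fill the crossing circles of an augmented link along slopes longer than $2\pi$, and seven crossings are needed to guarantee this length.

For $c=6$, Futer and Purcell \cite{FP} proved that the link is hyperbolic.

For $c=3$, Lazarovich, Moriah and Pinsky \cite{LMP} proved that the link is still hyperbolic, and showed that this fails for $c=2$.

The last two results give no lower bound on volume that grows with $t$. This leaves the following question.

\begin{question}\label{q}
For $3\le c\le 6$, is the volume of a link with a $c$-highly twisted diagram bounded below by a linear function of $t$ with positive slope?
\end{question}

Such bounds were known under extra conditions on the signs of the crossings: for alternating diagrams \cite{La,AST}, for positive braids \cite{FKP3}, and for certain adequate or homogeneously adequate diagrams \cite{FKP3,Gi,BMPW}. In this paper we answer Question \ref{q} with no such condition.

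Our starting point is an idea in Zhang's work on 3-cusped manifolds \cite[Section 4]{Zh}. A layer of a manifold whose sutured guts is a solid torus carries no volume. However, if two such layers are adjacent and the annuli of their solid tori intersect, then the product region between them becomes pared guts, and the theorem of Agol, Storm and Thurston \cite{AST} applies to it.

A highly twisted diagram comes with layers of this kind. Regard each twist region as a twisted band. These bands lie in a spanning surface $F$, which we call the \emph{band surface} (Definition \ref{def:surface}). It is a Murasugi sum of simpler surfaces, and its complement is made by stacking their complements. Many summands may be single twisted bands, whose complements are solid tori. Primeness of the diagram forces the layers to intersect (Lemma \ref{lem:gap}), and this creates guts (Lemma \ref{lem:opposite}).

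Since $F$ is usually non-orientable, the sutured manifolds of \cite{Zh} are not available. We instead represent the two sides of $F$ by an immersion of graphs and study its fiber product, following Stallings \cite{St}. This also handles summands in which bands of both handedness occur, and we obtain the following theorem.

\begin{theorem}\label{thm:guts}
Let $D$ be a 3-highly twisted diagram with $t$ twist regions. Then its band surface $F$ is essential and
\[
-\chi(\Guts(S^3\spl F))\ge \frac t3-1.
\]
If $D$ is 4-highly twisted, then $-\chi(\Guts(S^3\spl F))=-\chi(F)\ge t/3$.
\end{theorem}

The volume estimate follows from it.

\begin{theorem}\label{thm:volume}
Let $K$ be a link with a 3-highly twisted diagram having $t$ twist regions. Then
\[
V_8\Big(\frac t3-1\Big)\le \Vol(S^3-K)\le 10V_3(t-1).
\]
If the diagram is 4-highly twisted, then $\Vol(S^3-K)\ge V_8\,t/3$.
\end{theorem}

Note that $V_8/3=1.22\ldots$, so Theorem \ref{thm:volume} also improves the bound of \cite{FKP1} for $c=7$. For $c\ge8$ the method of \cite{FKP1} gives a larger coefficient than ours, and we do not claim that $V_8/3$ is optimal. The number of crossings is optimal.

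\begin{proposition}\label{prop:two}
There are hyperbolic links of bounded volume with 2-highly twisted diagrams whose twist numbers tend to infinity.
\end{proposition}

Hence the least value of $c$ is $3$. By \eqref{eq:upper}, Theorem \ref{thm:volume} also shows that a 3-highly twisted diagram minimizes the twist number up to a bounded factor: every diagram of $K$ has at least $1+0.12(t-3)$ twist regions.

The surface $F$ is a state surface in the sense of Ozawa \cite{Oz}. When all bands in each summand have the same handedness, its state is homogeneous and adequate, and its guts are covered by the theory of \cite{FKP3,BMPW}. That theory is the closest earlier work, and it does not apply to mixed handedness. Essentiality of surfaces made of twisted bands and of Murasugi sums is studied in \cite{Oz,OR,Ki}. We do not use those results, because essentiality follows from the immersion.

{\bf Organization.}

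Section \ref{sec:pared} recalls pared guts and bounds the window of a handlebody in terms of a finite graph.

In Section \ref{sec:blocks}, we decompose a diagram into blocks and define the band surface.

In Section \ref{sec:spine}, we construct an immersed spine for the two sides of the band surface.

In Section \ref{sec:windows}, we locate the window. It can only come from two configurations, both containing a band with exactly three crossings.

In Section \ref{sec:volume}, we count these configurations and prove Theorems \ref{thm:guts} and \ref{thm:volume} and Proposition \ref{prop:two}.

\section{Pared Guts, Windows and Volume Estimation}\label{sec:pared}

Let $M$ be a compact orientable 3-manifold whose interior is hyperbolic of finite volume, and let $X\subset M$ be a two-sided essential surface. If $H$ is a component of $M\spl X$ and $P=H\cap\partial M$, then $(H,P)$ is a pared manifold \cite[Lemma 3.2]{Ag}. Write $\partial_0H=\partial H-\operatorname{int}P$.

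The characteristic submanifold of $(H,\partial_0H)$ is a union of $I$-bundles and of Seifert pieces of Euler characteristic zero. It has the \emph{enclosing property}: every essential map of an annulus into $(H,\partial_0H)$ is homotopic, as a map of pairs, into it \cite{JS,Jo}.

\begin{definition}
The \emph{pared guts} $\Guts(H)$ is the closure of the complement of the characteristic submanifold. The \emph{window} $W$ is the union of the characteristic $I$-bundles of negative Euler characteristic. Thus
\begin{equation}\label{eq:chi}
\chi(\Guts(H))=\chi(H)-\chi(W).
\end{equation}
\end{definition}

All our volume estimates come from the following theorem, whose constant is due to Miyamoto \cite{Mi}.

\begin{theorem}[{\cite[Theorem 9.1]{AST}}]\label{thm:AST}
In this situation, $\Vol(M)\ge -V_8\,\chi(\Guts(H))$.
\end{theorem}

Suppose that $H$ is a handlebody and that, up to homotopy equivalence, the inclusion $\partial_0H\to H$ is an immersion $S\to\Gamma$ of finite graphs. The \emph{label} of an edge of $S$ is its image in $\Gamma$. In our application $\Gamma$ has no loops, so the edges at a vertex of $S$ have distinct labels. We assume this from now on.

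\begin{definition}\label{def:pair}
The \emph{pair graph} $Z$ has a vertex for each unordered pair of distinct vertices of $S$ with the same image in $\Gamma$. It has an edge for each unordered pair of distinct edges of $S$ with the same label. So the edges at $\zeta=\{\xi,\eta\}$ correspond to the labels common to $\xi$ and $\eta$.

A directed edge of $Z$ is \emph{live} if it begins an infinite reduced path. A label is \emph{live at $\zeta$} if the edge leaving $\zeta$ with that label is live. We write $\ell(\zeta)$ for the number of live labels at $\zeta$.
\end{definition}

The next lemma is a form of the standard relation between windows and intersections of conjugates of boundary subgroups.

\begin{lemma}\label{lem:window}
We have $\displaystyle -\chi(W)\le\frac12\sum_{\zeta}\max\{\ell(\zeta)-2,\,0\}$.
\end{lemma}

\begin{proof}
Let $\widehat Z$ be the complement of the diagonal in the fiber product $S\times_\Gamma S$. It double covers $Z$. The core of $Z$, that is, the union of its bi-infinite reduced paths, consists of the vertices with $\ell\ge2$ and the live edges at them. So the right-hand side is minus one half of the Euler characteristic of the core of $\widehat Z$.

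Let $\Pi\ne\Pi'$ be components of the preimage of $\partial_0H$ in the universal cover of $H$, and suppose $\Stab(\Pi)\cap\Stab(\Pi')\neq1$. The orbit of $(\Pi,\Pi')$ determines a component of $\widehat Z$ whose fundamental group is this intersection, and different orbits give different components \cite{St}.

Let $Y$ be a component of $W\cap\partial_0H$, and let $\widetilde Y\subset\Pi$ be a lift. The $I$-bundle over $Y$ lifts to a product joining $\widetilde Y$ to some $\Pi'\ne\Pi$. We claim that no other lift $\widetilde Y_2\subset\Pi$ of a component of $W\cap\partial_0H$ is joined to $\Pi'$.

Otherwise, choose non-peripheral elements $\gamma_1$ and $\gamma_2$ of the stabilizers of $\widetilde Y$ and $\widetilde Y_2$. For large $j$, the axis of $\gamma_1^j\gamma_2^j$ in $\Pi$ crosses the boundary line of $\widetilde Y$ that separates $\widetilde Y$ from $\widetilde Y_2$. This element preserves $\Pi$ and $\Pi'$. It therefore gives an essential map of an annulus with a boundary curve that cannot be homotoped off $\partial Y$, contrary to the enclosing property.

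It follows that $\Stab(\Pi)\cap\Stab(\Pi')=\pi_1(Y)$, and that different components $Y$ give different components of $\widehat Z$. The core of the component given by $Y$ has Euler characteristic $\chi(Y)$. Every component of the core has non-positive Euler characteristic, and $\chi(W\cap\partial_0H)=2\chi(W)$. The lemma follows.
\end{proof}

\section{Blocks and Band Surfaces}\label{sec:blocks}

A \emph{twist region} of a diagram in $S^2$ is a maximal alternating string of bigons. The diagram is \emph{prime} if every simple closed curve meeting it in two points of its edges bounds a disk without crossings. It is \emph{twist-reduced} if every simple closed curve meeting it only by passing through two crossings bounds a disk containing only a string of bigons between them.

Until Section \ref{sec:two}, $D$ is a 3-highly twisted diagram of a link $K$ with $t$ twist regions. We use the following result.

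\begin{theorem}[{\cite[Theorem A]{LMP}}]\label{thm:LMP}
A link with a 3-highly twisted diagram is hyperbolic.
\end{theorem}

The two strands of a twist region $e$ with $c(e)$ crossings are the sides of a band with $c(e)$ half-twists. Cut each band across at both ends. Then $D$ is described by a family of disjoint simple closed curves, called \emph{circles}, together with $t$ \emph{bands} attached to them. Let $n$ be the number of circles. Let $G$ be the connected graph whose vertices are the circles and whose edges are the bands.

\begin{definition}
A \emph{block} is a loop of $G$, a bridge of $G$, or a maximal 2-connected loopless subgraph of $G$. A block $B$ lies on one side of each of its circles. Collapsing the disks on the other sides makes $B$ a plane graph, so it has \emph{faces}. We write $(v,f)$ for a corner of the face $f$ at the vertex $v$. Faces of different blocks are regarded as different.

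A \emph{theta block} is a block with two vertices and three bands.
\end{definition}

\begin{lemma}\label{lem:faces}
No block is a bridge, and two faces of a block have at most one band in common. A face has at most one corner at each vertex. In a block that is not a loop, every vertex has degree at least $3$.
\end{lemma}

\begin{proof}
Let $f$ be a face of $B$. Each connected part of $D$ inside $f$ is attached to only one circle of $B$, by maximality of $B$. So the sides of the bands that bound $f$ all lie on one face of $D$.

If $B$ were a bridge, a simple closed curve would meet $D$ only by cutting across that band between two of its crossings. This contradicts primeness. If two bands bounded the same two faces, a simple closed curve would meet $D$ only in one crossing of each band. This contradicts twist-reducedness.

So $B$ is a loop or is 2-connected, which gives the statement about corners. A vertex of degree $2$ in a 2-connected block would give two bands bounding the same two faces.
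\end{proof}

Call the two sides of each circle $v$ \emph{inner} and \emph{outer}, and identify $v$ with the boundary of a round disk $\Delta_v$.

\begin{definition}
For a block $B$ containing $v$, the \emph{polygon} $P(B,v)\subset\Delta_v$ is the convex hull of the ends of the bands of $B$ on $v$. Its sides in the interior of $\Delta_v$ correspond to the corners of $B$ at $v$. By planarity, the polygons of the blocks on the inner side of $v$ are disjoint. The components of their complement in $\Delta_v$ are the \emph{inner regions} of $v$. \emph{Outer regions} are defined in the same way.

For a corner $(v,f)$ of $B$, let $\rho(v,f)$ be the region, on the same side of $v$ as $B$, that borders the corresponding side of $P(B,v)$. A \emph{gap} is an arc of $v$ between two consecutive band ends.
\end{definition}

Each gap lies in one inner and one outer region. Each end of a band lies in one region of the side opposite to that band. The next lemma says that the blocks on the two sides of a circle intersect. It is the analogue of the condition in \cite{Zh} that the guts of adjacent layers intersect.

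\begin{lemma}\label{lem:gap}
An inner region and an outer region of $v$ have at most one gap in common.
\end{lemma}

\begin{proof}
Each connected part of $D$ on one side of $v$ is attached to $v$ along the ends of a single block. So two gaps in the same inner region lie on a common face of $D$ on the inner side, and likewise on the outer side. Two common gaps would give a simple closed curve meeting $D$ twice, with a band on each side of it. This contradicts primeness.
\end{proof}

\begin{definition}\label{def:surface}
The \emph{band surface} $F$ is obtained by capping the circles with disjoint disks on one side of $S^2$ and attaching the twisted bands. It spans $K$, and $\chi(F)=n-t$.
\end{definition}

We use the standard description of a state surface as the Murasugi sum of the surfaces of its blocks \cite{Cr,Oz}. For each block $B$, take a 3-sphere $S^3_B$ containing a surface made of vertex disks in the equator and twisted bands along the edges of $B$. For each circle $v$, take a 3-sphere $S^3_v$ containing $\Delta_v$.

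Whenever $v\in B$, remove from $S^3_B$ a thin half-ball standing on the upper side of the vertex disk $v$. Remove from $S^3_v$ a thin half-ball standing on $P(B,v)$. We use one side of $\Delta_v$, its \emph{inner side}, for the inner blocks, and its \emph{outer side} for the outer blocks. Glue the two boundary spheres so that the vertex disk is matched with $P(B,v)$. Circles and blocks are incident in the pattern of a tree, so the result is $S^3$, and the surfaces combine to form $F$.

\section{Spines of Band Surfaces}\label{sec:spine}

Let $M$ be the exterior of $K$ and let $H=S^3\spl F$ be the complement in $M$ of a regular neighborhood of $F$. Then $\partial_0H$ is the frontier of this neighborhood and double covers $F$. In particular $\chi(H)=\chi(F)$.

Each face $f$ of a block $B$ gives a properly embedded disk in $H$, lying in the equator of $S^3_B$. These disks cut off the lower half $L_B$ of each $S^3_B$, which is a ball. What remains is a union of balls glued along disks in the pattern of a tree, so it is a single ball $U$. Hence $H$ is a handlebody. It has a spine $\Gamma$ with vertices $U$ and $L_B$, and with one edge from $U$ to $L_B$ for each face of $B$.

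Labels are therefore faces. We call the faces of $B$ the \emph{$B$-labels}.

\subsection{The unfolded spine}
The inner side of $\Delta_v$ is tiled by the inner polygons and the inner regions, and the same holds for the outer side. So $\partial_0H$ has a spine $S_0$ with the following parts. Its map to $\Gamma$ records the face disks that are crossed.

\begin{itemize}
\item For $v\in B$ there is a vertex over $L_B$, the \emph{center} of $B$ at $v$. It represents the lower side of the vertex disk in $S^3_B$.
\item Each region is a vertex over $U$.
\item Each corner $(v,f)$ gives a \emph{corner edge} labeled $f$, from the center to $\rho(v,f)$.
\item Each band $e$ gives two paths, one on each side of it, called \emph{strips}. A strip winds through $c(e)$ half-turns around the core of $e$. So it has $c(e)$ edges, whose labels alternate between the two faces bordering $e$.
\end{itemize}

Two strips start from each end of a band $e$ of $B$. If the end is at $v$, the strip of \emph{type $-$} starts at the center of $B$ at $v$. The strip of \emph{type $+$} starts at the region of $v$, on the side opposite to $B$, that contains this end. We call the center a \emph{hub of type $-$} for $B$. We call the regions opposite to $B$ \emph{hubs of type $+$} for $B$. If $c(e)$ is odd, a strip has opposite types at its two ends.

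Let $\varphi_s(e,v)$ be the first label of the strip of type $s$ from the end of $e$ at $v$. Looking along $e$ from $v$, the face $\varphi_+(e,v)$ is on the left for one handedness of $e$ and on the right for the other. Handedness does not depend on the end from which we look. So if $u$ and $v$ denote the two ends of $e$,
\begin{equation}\label{eq:phi}
\varphi_s(e,u)\ne\varphi_{-s}(e,u),\qquad \varphi_s(e,u)\ne\varphi_s(e,v).
\end{equation}
Also, the two ends next to a corner $(v,g)$ can both have $\varphi_s=g$ only if their bands have opposite handedness. This never happens in a loop.

\subsection{Folding}
The \emph{first} and \emph{second vertex} of a strip are the endpoints of its first and second edge. We modify $S_0$ in three steps.

\begin{enumerate}
\item Fold the first edge of each strip of type $-$ onto the corner edge with the same label. Its first vertex becomes a region $\rho(v,f)$.
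\item If the strips of type $+$ from the two ends next to a corner $(v,f)$ both begin with $f$ and start at the same region, fold their first edges together.
\item In the situation of (2), delete $\rho(v,f)$ and its corner edge.
\end{enumerate}

Each fold identifies two edges with one common endpoint and two distinct endpoints, so it is a homotopy equivalence.

In the situation of (2), the gaps beside the two ends, inside the corner, lie both in $\rho(v,f)$ and in the region where the strips start. By Lemma \ref{lem:gap} they are the same gap. So $\rho(v,f)$ contains no band end and borders no other polygon. No strip was folded onto it in (1), since both ends have $\varphi_-\ne f$. Thus (3) deletes a leaf.

Call the resulting graph $S$. Since $c(e)\ge3$, the second edge of a strip is never folded.

\begin{definition}
Suppose the strips of type $s$ from the two ends next to $(v,g)$ both begin with $g$ and have the same first vertex in $S$. We call this vertex the \emph{ear of type $s$ at $(v,g)$}. Its $B$-labels are the \emph{middle label} $g$ and the two faces across these bands from $g$.

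A vertex of $S$ is \emph{at $v$} if it is a center at $v$, a region of $v$, or the first vertex of a strip from $v$.
\end{definition}

Hubs of type $s$ and ears of type $-s$ lie over the same vertex of $\Gamma$. All labels of a vertex at $v$ are faces with a corner at $v$. A vertex that is not at any circle lies in the middle of a strip and has two edges.

\begin{lemma}\label{lem:local}
The map $S\to\Gamma$ is an immersion. For each block $B$, a vertex with three or more $B$-labels is a hub or an ear of $B$. Moreover:
\begin{enumerate}
\item The edge labeled $f$ from a hub at $v$ leads to a vertex at $v$. The other $B$-labels of that vertex are the faces across from $f$ of the bands whose strips start at this hub with $f$.
\item Suppose a strip of $e$ begins with $g$, and its other end is at $w$. Its second vertex has only the two faces bordering $e$ as $B$-labels, unless $c(e)=3$ and it is an ear at $(w,g)$. If the second vertex is a region, it is $\rho(w,g)$.
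\item Two ears of $B$ of the same type at $v$ do not have the same three $B$-labels. The center at $v$ does not have the middle label of an ear of type $+$ at $v$.
\item A path in the pair graph $Z$ can pass from $B$-labels to labels of another block only at a pair of regions of one circle.
\end{enumerate}
\end{lemma}

\begin{proof}
The labels at a center are distinct by Lemma \ref{lem:faces}. Equal labels at a hub of type $+$ would come from the two ends next to one corner, and those edges were folded. A region borders a polygon along at most one side. The $B$-labels at $\rho(v,f)$, or at the first vertex of a strip beginning with $f$, are $f$ and the faces across at most two bands from $f$. These are distinct by Lemma \ref{lem:faces}. So the map is an immersion.

The statement about three labels, and (1) and (2), can now be read off from the construction.

For (3), if two ears had the same labels, their corners would be adjacent. The band end between these corners would then have two values of $\varphi_s$. The second statement holds because that corner edge was deleted.

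For (4), only regions have labels in more than one block, and two circles lie in at most one common block.
\end{proof}

An immersion of graphs is $\pi_1$-injective. So $\partial_0H$ is $\pi_1$-injective in $H$. It is also $\pi_1$-injective in the neighborhood of $F$, and hence in $M$. We will see in Section \ref{sec:volume} that $\chi(F)<0$. Since $M$ is irreducible with toral boundary, $\partial_0H$ is then essential. This is what we mean by saying that $F$ is essential.

\section{Windows of Band Surfaces}\label{sec:windows}

By Lemma \ref{lem:window}, we need to find the vertices of $Z$ with at least three live labels. We first study an edge of $Z$ that appears in every case.

\subsection{Two strips with the same second label}

\begin{lemma}\label{lem:crossed}
Let $x\ne y$ be vertices of a block $B$, and let $f,g,k$ be three faces with corners at both. Suppose that
\begin{itemize}
\item $e$ is a band at $x$ between $f$ and $g$,
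\item $e_1$ is a band at $x$ between $g$ and $k$, with $\varphi_s(e_1,x)=g$, and
\item $e_2$ is a band at $y$ between $f$ and $k$, with $\varphi_s(e_2,y)=f$.
\end{itemize}
The second edges of these strips of $e_1$ and $e_2$ form an edge $\varepsilon$ of $Z$ labeled $k$, which we direct along the strips.

If $\varepsilon$ is live, then $e_1$ and $e_2$ both join $x$ to $y$, one of them has exactly three crossings, and $x$ has degree $3$. If in addition $e$ joins $x$ to $y$, then $B$ is a theta block.
\end{lemma}

\begin{proof}
Join $x$ to $y$ by an arc in each of $f,g,k$. These arcs cut the sphere into three closed sectors $[fg]$, $[gk]$ and $[kf]$, which contain $e$, $e_1$ and $e_2$ respectively. Every other face lies in one sector, and we call it \emph{interior} to that sector. Let $z_i$ be the other end of $e_i$. Then $z_1\in[gk]-\{x\}$ and $z_2\in[kf]-\{y\}$, so $z_1\ne z_2$.

An infinite reduced path beginning with $\varepsilon$ is a pair of reduced paths $\alpha_1,\alpha_2$ in $S$ with the same labels, where $\alpha_i$ begins on the strip of $e_i$. By Lemma \ref{lem:local}(2) and (4), the label after $k$ is a $B$-label. The possibilities are as follows.

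\begin{itemize}
\item For $\alpha_1$ it is $g$, or else $c(e_1)=3$ and it is the face across the other band at the corner $(z_1,g)$. If $z_1\neq y$, that face is interior to $[gk]$, since it is not $k$ by Lemma \ref{lem:faces}. If $z_1=y$, it is $f$ or is interior to $[fg]$.
\item For $\alpha_2$ it is $f$, or else $c(e_2)=3$ and it is the face across the other band at the corner $(z_2,f)$. If $z_2\ne x$, that face is interior to $[kf]$. If $z_2=x$, it is $g$.
\end{itemize}

So there are two ways for the labels to agree. Either the label is $g$, with $z_2=x$ and $c(e_2)=3$. Or the label is $f$, with $z_1=y$ and $c(e_1)=3$, and the other band at $(y,g)$ is $e$. In the second case $e$ joins $x$ to $y$, so the hypotheses are symmetric under exchanging $(x,g,e_1)$ with $(y,f,e_2)$. We may therefore assume the first case. Then $\alpha_2$ has just crossed the second edge of the strip of $e$ from $x$ that begins with $f$.

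Suppose $z_1\ne y$. Then $z_1$ lies in the interior of $[gk]$, and each face of $B$ at $z_1$ is $g$, $k$ or interior to $[gk]$. Let $u\in[fg]$ be the other end of $e$. In the steps considered below, $\alpha_1$ is at $z_1$ or in the middle of a strip, while $\alpha_2$ is at $x$, $y$ or $u$, or in the middle of a strip. So by Lemma \ref{lem:local}(4) all labels are $B$-labels.

\emph{Case 1: $u\ne y$.} The next label of $\alpha_2$ is $f$ or is interior to $[fg]$. The next label of $\alpha_1$ is a face at $z_1$. These cannot agree.

\emph{Case 2: $u=y$.} Now $f$ is a bigon bounded by $e$ and $e_2$. By Lemma \ref{lem:local}(2), until $\alpha_2$ reads $f$, it moves between second vertices of strips of $e$ and $e_2$ and reads $k$ and $g$ alternately. The path $\alpha_1$ cannot read $f$ along $e_1$ or from a vertex at $z_1$. So it also reads $k$ and $g$ alternately, and follows its strip to a hub at $z_1$.

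Write $\{a,b\}=\{g,k\}$, where $a$ is the last label of this strip. Then $\alpha_1$ must leave the hub by $b$ and next read $a$. By Lemma \ref{lem:local}(1), a band between $a$ and $b$ has a strip that starts at this hub with $b$. The only such band is $e_1$, whose strip from this hub starts with $a$. This is a contradiction.

Hence $z_1=y$. The bands $e,e_1,e_2$ at $x$ bound the three corners $f,g,k$, so $x$ has degree $3$. If $e$ also ends at $y$, the same holds at $y$, and $B$ is a theta block.
\end{proof}

\begin{definition}
We call a live edge $\varepsilon$ as in Lemma \ref{lem:crossed} a \emph{theta edge} if $e$ joins $x$ to $y$ and $\varphi_s(e,x)=g$.
\end{definition}

\begin{lemma}\label{lem:theta}
Theta edges occur only in theta blocks, and each theta block has at most two of them.
\end{lemma}

\begin{proof}
The first statement is part of Lemma \ref{lem:crossed}. By \eqref{eq:phi} we have $\varphi_s(e,y)=f$. So $e$ has the opposite handedness to both $e_1$ and $e_2$, and this determines $e$. For each of the two types $s$, the faces $\varphi_s(e,x)$ and $\varphi_s(e,y)$ then determine both strips.
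\end{proof}

\subsection{Two regions of one circle}

These are the vertices of $Z$ at which the window could pass from one layer to another.

\begin{lemma}\label{lem:same}
Let $\zeta$ be a pair of regions on the same side of $v$. Every live label at $\zeta$ belongs to a block whose polygon borders both regions. There is at most one such block, and $\ell(\zeta)\le2$.
\end{lemma}

\begin{proof}
For a block on the other side of $v$, both regions are hubs of type $+$. A common label $f$ comes from the two ends next to the corner $(v,f)$, whose strips were not folded. Their first vertices have labels $\{f,g\}$ and $\{f,g'\}$, and $g\ne g'$ by Lemma \ref{lem:faces}. So $f$ is not live.

The regions and polygons on one side of $v$ are adjacent in the pattern of a tree. So at most one polygon borders both regions. For its block there are at most two common labels, by Lemma \ref{lem:local}(3).
\end{proof}

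\begin{lemma}\label{lem:opposite}
Let $\zeta$ consist of an inner and an outer region of $v$. With at most two exceptions, each live edge from $\zeta$ leads to a vertex of valence $2$ in $Z$, from which it continues along a theta edge.
\end{lemma}

\begin{proof}
Consider a live label belonging to a block $B$. One of the two regions is $\rho(v,f)$ for a corner of $B$. The other is a hub $\eta$ of type $+$ for $B$. The label is $\varphi_+(e_1,v)$ for some band end lying in $\eta$.

Suppose this end can be chosen next to the corner $(v,f)$. Then the gap beside it, inside the corner, lies in both regions. By Lemma \ref{lem:gap} there is at most one such gap. It lies between two band ends, and each of them gives one label. So at most two labels arise in this way, counting all blocks together.

Suppose it cannot. Then $B$ is not a loop, and the label is a face $g\neq f$. Since $g$ is a label at $\rho(v,f)$, there is a band $e$ at $v$ between $f$ and $g$ with $\varphi_-(e,v)=f$ and $\varphi_+(e,v)=g$. The end of $e$ does not lie in $\eta$, and $e_1$ is the other band at the corner $(v,g)$. Let $k\ne f$ be the face across $e_1$ from $g$. The first vertex of the strip of $e_1$ from $\eta$ was not folded, so it has only the labels $g$ and $k$.

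As $g$ is live, the second vertex of the type $-$ strip of $e$ from $v$ must have the label $k$. Let $y$ be the other end of $e$. By Lemma \ref{lem:local}(2), this vertex is an ear of type $+$ at $(y,f)$, formed by $e$ and a band $e_2$ between $f$ and $k$. So the path continues along the edge $\varepsilon$ of Lemma \ref{lem:crossed}, with $x=v$ and $s=+$. This is a theta edge.
\end{proof}

\subsection{All other pairs}

\begin{definition}\label{def:marked}
A \emph{twin} at a vertex $v$ of a block is a pair of bands that bound a bigon and join $v$ to a vertex $w$ of degree $3$, where the third band at $w$ goes to a vertex $u\ne v$. We call $u$ the \emph{root} of the twin. A corner at $v$ is \emph{marked} if it lies between two different twins with the same root.
\end{definition}

\begin{lemma}\label{lem:other}
Let $\zeta$ be a vertex of $Z$ that is not a pair of regions of one circle, and suppose $\ell(\zeta)\ge3$. Then $\ell(\zeta)=3$, and one of the following holds.
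\begin{enumerate}
\item $\zeta$ is a pair of ears, and one of the edges leaving it is a theta edge.
\item $\zeta$ consists of a hub at $v$ and an ear with middle label $g$. The corner $(v,g)$ is marked and determines $\zeta$, and $g$ borders a band with exactly three crossings.
\end{enumerate}
\end{lemma}

\begin{proof}
All common labels belong to one block $B$, and both members of $\zeta$ are hubs or ears of $B$. In particular $B$ is not a loop. If both members were at the same circle they would lie over $L_B$, and Lemma \ref{lem:local}(3) would leave at most two common labels. So they are at different circles. There are three cases.

\emph{Case 1: two hubs, at $u$ and $v$.} They have the same type $s$. A common label $f$ leads to a vertex at $u$ and a vertex at $v$. Suppose these have another common label $g$. By Lemma \ref{lem:local}(1), there are bands between $f$ and $g$ at $u$ and at $v$, both with $\varphi_s=f$. By Lemma \ref{lem:faces} they are the same band, which contradicts \eqref{eq:phi}. So no label is live.

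\emph{Case 2: two ears, at $x$ and $y$.} They have the same type $s$ and the same three labels. If they had the same middle label $g$, a band bordering $g$ would join $x$ to $y$ and have $\varphi_s=g$ at both ends. This contradicts \eqref{eq:phi}. So let the middle labels be $g$ at $x$ and $f$ at $y$, and let $k$ be the third label. The band $e$ between $f$ and $g$ joins $x$ to $y$, and $\varphi_s(e,x)=g$. The edge labeled $k$ is therefore a theta edge, and (1) holds.

\emph{Case 3: a hub of type $s$ at $v$, and an ear of type $-s$ at $(u,g)$.} Let $f,g,h$ be the labels of the ear. All three are live. Let $e$ be the band at $u$ between $f$ and $g$, and let $w$ be its other end.

Follow the label $f$. The ear goes to the second vertex $\xi$ of a strip of $e$, and the hub goes to a vertex $\eta$ at $v$. If $\xi$ and $\eta$ are regions of one circle, they are $\rho(v,g)$ and $\rho(v,f)$. So by Lemmas \ref{lem:local}(4) and \ref{lem:same}, the next label $k$ is a $B$-label in every case.

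We have $k\ne g$. Otherwise, by Lemma \ref{lem:local}(1), $e$ would end at $v$ with $\varphi_s(e,v)=f$, whereas \eqref{eq:phi} gives $\varphi_s(e,v)=\varphi_{-s}(e,u)=g$. Hence, by Lemma \ref{lem:local}(1) and (2):
\begin{itemize}
\item $c(e)=3$, and $\xi$ is an ear of type $s$ at $(w,g)$, formed by $e$ and a band $e_1$ between $g$ and $k$;
\item there is a band $e_2$ at $v$ between $f$ and $k$, whose strip starts at the hub with $f$.
\end{itemize}

Suppose $w=v$. Then $e,e_1,e_2$ are all the bands at $v$, so $h=k$. Their values of $\varphi_s$ at $v$ are $g,g,f$, so no strip starts at the hub with $h$. The hub must then be the center, and its edge labeled $h$ leads to $\rho(v,h)$, which has no other $B$-label. The edge labeled $h$ from the ear leads to a second vertex of a strip beginning with $g$. If that vertex is a region of $v$, it is $\rho(v,g)$. By Lemmas \ref{lem:local}(4) and \ref{lem:same}, the path cannot continue in another block. So $h$ is not live, which is a contradiction.

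Thus $w\ne v$, and Lemma \ref{lem:crossed} applies with $x=w$ and $y=v$. It shows that $e_1$ and $e_2$ form a twin at $v$ with root $u$, and $e_1$ borders $g$. The same argument for the label $h$ gives a twin at $v$ with root $u$, through a vertex $w'$, which also has a band bordering $g$. We have $w'\ne w$, because only one band joins $w$ to $u$. So the corner $(v,g)$ is marked.

This corner determines the two twins and their root $u$. It therefore determines the ear at $(u,g)$ and the type $s$. The hub is the start of the type $s$ strip of $e_2$ from $v$. So (2) holds.
\end{proof}

\begin{proposition}\label{prop:window}
Let $p$ be the number of marked corners and $\theta$ the number of theta blocks. Then
\[
-\chi(W)\le \frac p2+\theta.
\]
If $D$ is 4-highly twisted, then $W$ is empty.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:same}, \ref{lem:opposite} and \ref{lem:other}, each unit in the sum $\sum_\zeta\max\{\ell(\zeta)-2,0\}$ can be assigned to a marked corner or to a theta edge. No marked corner is used twice.

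No theta edge is used twice either. If its initial vertex has valence $3$, it can only be used by that vertex, as in Lemma \ref{lem:other}(1). If its initial vertex has valence $2$, it can only be used through the other edge at that vertex, as in Lemma \ref{lem:opposite}. By Lemma \ref{lem:theta} the sum is at most $p+2\theta$, and Lemma \ref{lem:window} gives the inequality.

Both a theta edge and Lemma \ref{lem:other}(2) require a band with exactly three crossings. If there is none, the sum is zero.
\end{proof}

\section{Volume of Highly Twisted Links}\label{sec:volume}

\subsection{At least three crossings in each twist region}

For a block $B$, let $d_B(v)$ be the degree of $v$ in $B$, and set
\[
r_B=1+\sum_{v\in B}\Big(\frac{d_B(v)}3-1\Big).
\]
If $G$ has $b$ blocks, their numbers of vertices add up to $n+b-1$. So $\sum_Br_B=2t/3-n+1$, and
\begin{equation}\label{eq:count}
-\chi(F)=t-n=\frac t3-1+\sum_Br_B.
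\end{equation}

A loop has $r_B=2/3$. Every other block has $r_B\ge1$ by Lemma \ref{lem:faces}. As $t\ge2$, the graph $G$ is not a single loop. So $\sum_B r_B\ge1$ and $-\chi(F)\ge t/3$.

\begin{lemma}\label{lem:count}
If $B$ has $p_B$ marked corners, then $r_B\ge p_B/2$.
\end{lemma}

\begin{proof}
A loop has no marked corner, so assume $B$ is not a loop. Then each term $d_B(v)/3-1$ is non-negative. Suppose $v$ has $q>0$ marked corners, and put $d=d_B(v)$. If $d\ge2q+3$, then $d/3-1\ge q/2$. If this holds at every vertex with a marked corner, we are done.

So suppose $d\le2q+2$. Let $j$ be the number of twins at $v$ that are next to a marked corner. Different twins have no band in common, and each twin is next to at most two marked corners. Hence $2q\le 2j\le d\le 2q+2$.

If $j=q$, these twins and the marked corners alternate all the way around $v$. If $j=q+1$, then $d=2j$, and the marked corners link the twins in a single chain. In both cases every band at $v$ belongs to one of these twins, and all the twins have the same root $u$.

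Since $u$ is not a cut vertex of $B$, the vertices of $B$ are $u$, $v$ and the degree $3$ vertices of these twins. Only $v$ has twins, so $p_B=q$. Therefore $r_B\ge d/3\ge 2q/3\geq p_B/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:guts}]
We have $\chi(F)\le -t/3<0$, so $F$ is essential by Section \ref{sec:spine}. By Theorem \ref{thm:LMP}, the results of Section \ref{sec:pared} apply to $X=\partial_0H$. Equations \eqref{eq:chi} and \eqref{eq:count} and Proposition \ref{prop:window} give
\begin{equation}\label{eq:refined}
-\chi(\Guts(H))\ge t-n-\frac p2-\theta=\frac t3-1+\Big(\sum_Br_B-\frac p2-\theta\Big).
\end{equation}
A theta block has $r_B=1$ and no marked corner. Every other block has $r_B\ge p_B/2$ by Lemma \ref{lem:count}. So the term in parentheses is non-negative.

If $D$ is 4-highly twisted, then $W$ is empty, and $-\chi(\Guts(H))=-\chi(F)\ge t/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
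The link is hyperbolic by Theorem \ref{thm:LMP}. The lower bounds follow from Theorems \ref{thm:guts} and \ref{thm:AST}, and the upper bound is \eqref{eq:upper}.
\end{proof}

\begin{remark}
Inequality \eqref{eq:refined} is often much stronger than Theorem \ref{thm:guts}. If there is only one circle, then every block is a loop and the complement of each summand is a solid torus. All the guts then come from the way the layers intersect, and $\Vol(S^3-K)\ge V_8(t-1)$.

Equality holds for the Whitehead link. It is the 2-bridge link with fraction $3-1/3$, so it has a diagram with one circle and two twist regions of three crossings.
\end{remark}

\subsection{Two crossings in a twist region}\label{sec:two}

\begin{proof}[Proof of Proposition \ref{prop:two}]
For $m\ge1$, let $K_m$ be the closure of the 3-braid
\[
\beta_m=(\sigma_1^2\sigma_2^2)^m\sigma_1^4\sigma_2^4 .
\]
The closed braid diagram is connected, prime and twist-reduced. It has $2m+2$ twist regions, each with at least two crossings.

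The full twist $C=\sigma_1\sigma_2^2\sigma_1\sigma_2^2$ is central, and $\sigma_1^2\sigma_2^2=\sigma_1(C\sigma_2^{-2})\sigma_1^{-1}$. Hence
\[
\beta_m=C^m\sigma_1\sigma_2^{-2m}\sigma_1^3\sigma_2^4 .
\]
So every $K_m$ is obtained from one fixed link by Dehn filling a braid axis and a circle around two strands. Simplicial volume does not increase under Dehn filling \cite[Chapter 6]{Th}. The simplicial volumes of the complements of the $K_m$ are therefore bounded.

It remains to see that $K_m$ is hyperbolic. Consider the representation
\[
\sigma_1\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\sigma_2\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\]
By the classification in \cite[Section 5]{FKP2}, a closed 3-braid is hyperbolic if the trace of the braid has absolute value greater than $2$ and the braid is not conjugate to any $\sigma_1^a\sigma_2^b$.

The trace of $\beta_m$ has absolute value $16m+14$. The braid $\beta_m$ is pure, with linking numbers $m+2$, $m+2$ and $0$. If it were conjugate to $\sigma_1^a\sigma_2^b$, we would have $a=b=2m+4$. The trace of that braid has absolute value $ab-2=4m^2+16m+14$, which is a contradiction.
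\end{proof}

\end{document}
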